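# Stable equivalences of Brauer graph algebras, and a stable equivalence that does not preserve symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field of any characteristic, we prove that self-injective special biserial algebras, and Brauer graph algebras, are closed under arbitrary stable equivalence, apart from the usual exceptions of radical square zero. An algebra stably equivalent to a Brauer graph algebra is even derived equivalent to it. This rigidity fails for general symmetric algebras. In characteristic 2 we construct infinitely many pairs of connected self-injective algebras that are stably equivalent but not stably equivalent of Morita type. In each pair exactly one algebra is symmetric.

## 1. Introduction

Throughout, k is an algebraically closed field. Algebras are finite-dimensional, basic and without semisimple summands. Modules are finite-dimensional right modules, and paths are composed from left to right. A *stable equivalence* is any k-linear equivalence stmod A → stmod B of stable module categories. It need not be triangulated or induced by a bimodule.

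### Previous results

Brauer graph algebras are exactly the symmetric special biserial algebras (Roggenkamp, Schroll [Sc]). They are closed under derived equivalence (Antipov–Zvonareva [AZ2]) and are classified up to derived equivalence (Opper–Zvonareva [OZ]). Less was known about stable equivalence.

* Pogorzały [Po] asserted in 1994 that self-injective special biserial algebras are closed under stable equivalence. Ariki–Iijima–Park [AIP] found a counterexample to a step in the proof.
* Antipov–Zvonareva [AZ1] proved that a stably equivalent algebra has the same number of simple modules and lies in the strictly larger class of *stably biserial* algebras.
* Chen, Li, Liu and Xing treated stable equivalences *of Morita type*. Brauer graph algebras are closed under these [CLLX], and two Brauer graph algebras related by one are derived equivalent [LCLX]. The latter paper records closure under arbitrary stable equivalence as open.

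### New results

Call an algebra *nondegenerate* if it is connected, self-injective and has rad² ≠ 0. The last condition is needed: k[x]/(x²) is stably equivalent to the path algebra of type A₂.

**Theorem A.** *Every algebra stably equivalent to a nondegenerate special biserial algebra is self-injective and special biserial.*

**Theorem B.** *Let A be a Brauer graph algebra with rad² A ≠ 0. For any algebra B, the following are equivalent.*

1. *B is stably equivalent to A.*
2. *B is stably equivalent of Morita type to A.*
3. *B is derived equivalent to A.*

*When these hold, B is a Brauer graph algebra.*

Thus the classification of [OZ] is also the classification up to arbitrary stable equivalence. One might expect (1) and (2) to be equivalent for all connected self-injective algebras. This is false.

**Theorem C.** *Let char k = 2, and let Π be the preprojective algebra of type D₂ₙ (n ≥ 2), E₇ or E₈. Then Π is symmetric, and it is stably equivalent to a connected self-injective algebra Π′ that is not symmetric. The equivalence sends simple modules to simple modules. There is no stable equivalence of Morita type between Π and Π′.*

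The smallest pair has dimension 28. Certain socle equivalences were known to induce stable equivalences, and to destroy symmetry over suitable fields that are not algebraically closed; see Ohnuki [Oh]. I know of no earlier example of connected self-injective algebras as in Theorem C over an algebraically closed field. I do not decide whether the stable categories in Theorem C are triangle equivalent.

The proof of Theorem B uses the fact that every simple-minded system is realized by a stable equivalence of Morita type (Theorem 5.1). This addresses the reconstruction and simple-image problems of [RR] and [CKL]. A realization theorem at the level of dg categories was recently proved in [CM], and I do not claim abstract realization as new. Section 5 gives a short direct construction of the bimodule that is needed here.

## 2. Preliminaries

Write P_v = e_vA and S_v = top P_v, and let D be the k-dual. Objects of a stable category are represented by modules without projective summands. We use the following standard facts [ARS, Chapters IV, V and X].

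If A is nondegenerate, then soc A ⊂ rad² A and the quiver of A is strongly connected. The stable category is triangulated, with Serre functor 𝕊 = τΩ⁻¹. We have τ = Ω²ν, where ν is the Nakayama functor. For P indecomposable projective there is an almost split sequence

0 → rad P → (rad P/soc P) ⊕ P → P/soc P → 0.  (2.1)

If A is nondegenerate and Φ: stmod A → stmod B is a stable equivalence, then B is nondegenerate [Re]. Moreover Φ commutes with Ω and τ on objects [ARS, X.1].

A finite set 𝒮 of objects of stmod A is a *simple-minded system* [KL] if:

* its members have stable endomorphism ring k;
* there are no nonzero stable maps between distinct members;
* its closure under extensions is stmod A.

**Lemma 2.1.** *Let Φ be a stable equivalence between self-injective algebras.*

1. *If g: Y → X is nonzero and Y is indecomposable, then Φ(cone g) ≅ cone Φg. Dually, Φ preserves the cocone of a nonzero map with indecomposable target.*
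2. *The images of the simple modules form a simple-minded system.*
3. *If Φ sends simple modules to simple modules, it preserves lengths.*

*Proof.* (1) The map cone g → Y[1] is not split epi, so it is radical. Hence X → cone g is a left minimal weak cokernel of g. This characterizes it in the additive category.

(2) and (3). Let X be indecomposable and nonprojective. A surjection X → S onto a simple module is stably nonzero, and its kernel K has no projective summand. By (1) there is a triangle ΦK → ΦX → ΦS →. Induction on length gives (2).

If ΦS is simple, then ΦX → ΦS is surjective. Its kernel has no projective summand, so it is isomorphic to ΦK. Induction gives (3). ∎

## 3. Proof of Theorem A

The idea is to characterize special biserial algebras by a finite Ω-stable set of modules, and to transport that set by counting. These modules are familiar from Green walks and from [Po, AZ1].

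Let A be nondegenerate. A *splitting* of P_v is a pair of submodules U, U′ with

U + U′ = rad P_v and U ∩ U′ = soc P_v.

We allow the pair (rad P_v, soc P_v).

The quotients P_v/U and P_v/U′ are never isomorphic. Indeed, an isomorphism would lift to an automorphism of P_v carrying U to U′. Every automorphism acts as a scalar on rad P_v/rad² P_v, whereas U and U′ have complementary images in this nonzero space.

Suppose a splitting is chosen at every vertex. Index the submodules as U_h ⊂ P_{v(h)}, for h ∈ H, and let ι be the involution of H exchanging the two members of each pair. Put M_h = P_{v(h)}/U_h. These modules are pairwise nonisomorphic.

Call the choice a *frame* if the set {M_h} is closed under Ω. There is then a unique permutation f of H with

U_h = ΩM_h ≅ M_{fh}.

Such an isomorphism is left multiplication by an element a_h ∈ e_{v(h)}Ae_{v(fh)}. Thus

a_hA = U_h and ker(a_h: P_{v(fh)} → P_{v(h)}) = a_{fh}A.  (3.1)

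**Lemma 3.1.** *A nondegenerate algebra is special biserial if and only if it has a frame.*

*Proof.* Suppose there is a frame. The a_h with U_h ≠ soc P_{v(h)} give a basis of rad A/rad² A, so we may use them as arrows. At most two start at each vertex. Since f is bijective, at most two end there. The relations a_h a_{fh} = 0 show that each arrow has at most one successor, and at most one predecessor, with nonzero product. So A is special biserial.

Conversely, let A be special biserial. If two arrows β, β′ start at v, take the splitting (βA, β′A). Otherwise P_v is uniserial, and we take (rad P_v, soc P_v).

Let α be an arrow ending at v, and let αβ₁⋯β_r be the maximal nonzero path starting with α. Then r ≥ 1. The path β₁⋯β_r is not in the socle, so β₁⋯β_rγ ≠ 0 for some arrow γ. This last path is killed on the left by every arrow, so it lies in the socle. Hence αA and β₁A both have length r + 1.

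Let U be the member of the splitting at v other than β₁A. Then αU = 0, and comparing lengths gives αA ≅ P_v/U.

Finally, suppose P_v is uniserial with socle S_w. Then P_w is uniserial, being a Nakayama twist of P_v. So soc P_v ≅ P_w/rad P_w is also one of the M_h. ∎

For the rest of this section, A is special biserial with the frame just constructed, and 𝒰 = {M_h}. Each a_h can be chosen to be an arrow or a socle element. The nonprojective indecomposable A-modules are the string and band modules of the string algebra A/soc A [WW, BR].

**Lemma 3.2.** *Let X be indecomposable and nonprojective. Put ρ(X) = Σ_{M∈𝒰} dim Hom_{stmod A}(M, X).*

1. *ρ(X) = 2 if X is a string module, and ρ(X) = 0 if X is a band module.*
2. *If X is a string module, its sink map in stmod A can be written E₁ ⊕ E₂ → X, where each E_i is indecomposable or zero and cone(E_i → X) ∈ 𝒰.*

*Proof.* (1) By (3.1), the maps a_{fⁱh}, for i ∈ ℤ, form a complete resolution of M_h. So the stable Hom space from M_h to X is ker(a_h)/im(a_{f⁻¹h}), computed in Xe_{v(h)}. Socle elements act as zero on X. Summing over h gives

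ρ(X) = 2 dim X − 2 Σ_{arrows α} rank(α on X).

The last sum is dim X − 1 for a string module and dim X for a band module.

(2) For X = P/soc P, this follows from (2.1). Otherwise the almost split sequence ending in X is the one over A/soc A, described in [BR, §3]. Two types of uniserial module occur in that description. For an arrow β: u → v, they are:

* P_u/βA, which is some M_h;
* the maximal uniserial A/soc A-module with socle S_v whose path does not end in β. This is a submodule U_h of the injective hull of S_v.

Both belong to 𝒰.

If the middle term has two summands, each map E_i → X is either a hook inclusion with cokernel of the first type, or a cohook projection with kernel of the second type. If the middle term is indecomposable, then X is of the first type and τX is of the second, and we take E₂ = 0. Since Ω⁻¹𝒰 = 𝒰, all the cones lie in 𝒰. ∎

**Proof of Theorem A.** Let Φ: stmod A → stmod B be a stable equivalence. Then B is nondegenerate. Below, P_v and S_v denote B-modules. Call a vertex v of B *good* if Φ⁻¹S_v is a string module.

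Let v be good. The function ρ is Ω-invariant, so Φ⁻¹(P_v/soc P_v) is also a string module. Here we use that P_v/soc P_v ≅ Ω⁻¹ν⁻¹S_v ≅ τ⁻¹ΩS_v, and that τ preserves string modules.

By (2.1), the stable sink map of P_v/soc P_v is the inclusion of rad P_v/soc P_v. Sink maps are unique up to isomorphism, and a stable isomorphism between modules without projective summands is a module isomorphism. Therefore Lemmas 3.2(2) and 2.1(1) give a splitting (U, U′) of P_v such that

P_v/U and P_v/U′ belong to Φ𝒰.

These two modules are nonisomorphic, and each has a nonzero stable map to S_v. Since ρ(Φ⁻¹S_v) = 2, no other member of Φ𝒰 has one.

If v is not good, then no member of Φ𝒰 has a nonzero stable map to S_v. But every nonzero object has a nonzero stable map to some simple module. Hence Φ𝒰 consists exactly of the quotients just constructed at the good vertices. In particular, good vertices exist.

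The set Φ𝒰 is closed under Ω. So at a good vertex, U = Ω(P_v/U) and U′ have simple tops at good vertices. Since U + U′ = rad P_v, every arrow starting at a good vertex ends at a good vertex. By strong connectedness, all vertices are good.

Thus B has a frame whose set of quotients is Φ𝒰. By Lemma 3.1, B is special biserial. ∎

Both algebras have |𝒰|/2 simple modules, so the argument also reproves that result of [AZ1].

## 4. Brauer graph algebras are closed under stable equivalence

Now let A be a nondegenerate Brauer graph algebra. Let B carry the frame obtained from Φ in Section 3. Since A is symmetric,

τX ≅ Ω²X for every object X of stmod B.  (4.1)

Applied to simple modules, this gives soc P_v ≅ S_v for all v.

### 4.1. The Brauer graph of B

Put s = ιf, and let ℓ_h be the length of U_h. Since a_h a_{fh} = 0, the module U_h is uniserial, with socle spanned by

ω_h = a_h a_{sh} ⋯ a_{s^{ℓ_h−1}h}.

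The radical of U_h ≅ M_{fh} is isomorphic to U_{sh}/soc U_{sh}. Hence ℓ_{sh} = ℓ_h.

We claim that s^{ℓ_g}g = g for every g ∈ H. Since ω_g is a closed path, the only alternative is s^{ℓ_g}g = ιg. In that case ℓ_g = ℓ_{ιg} ≥ 2, and the last letter of ω_g is a_h, where h = f⁻¹g. So soc U_g ⊂ U_g a_h.

On the other hand, put e = e_{v(g)}. By (4.1),

U_g ≅ Ω²M_h ≅ τM_h = D(Be/Ba_h).

The socle of this module is spanned by a functional that is nonzero on e. Every element of (τM_h)a_h vanishes on e. This contradiction proves the claim.

We obtain a Brauer graph Γ. Its half-edges are the elements of H, its edges are the ι-orbits, and its vertices are the s-orbits, cyclically ordered by s. The multiplicity at the orbit of h is ℓ_h divided by the size of that orbit.

There are scalars q_h ∈ k^×, with q_h q_{ιh} = 1, such that

a_h a_{fh} = 0 and ω_h = q_h ω_{ιh}.  (4.2)

These are defining relations for B. Indeed, they imply that the projective at v(h) is spanned by the initial subpaths of ω_h and ω_{ιh}. Its dimension is therefore at most ℓ_h + ℓ_{ιh} = dim P_{v(h)}.

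When all q_h = 1, the relations (4.2) present the Brauer graph algebra of Γ, with a redundant loop at each truncated vertex.

For a closed walk γ in Γ, let q(γ) be the product of the q_h along it. This defines a character of π₁(Γ). By rescaling one arrow around a vertex, we can multiply all the ω_h at that vertex by any given nonzero scalar. So **B is the Brauer graph algebra of Γ provided that this character is trivial.**

### 4.2. Syzygies of band modules

The following calculation applies to any algebra given by (4.2), including A.

A *cyclic word* γ of even length n is a sequence of paths

p_i = a_{h_i} a_{sh_i} ⋯ a_{s^{r_i−1}h_i}  (i ∈ ℤ/n)

with 0 < r_i < ℓ_{h_i} and s^{r_i}h_i = ιh_{i+1}. It is *primitive* if no nontrivial even rotation fixes it.

Define the complementary path p̄_i by p_i p̄_i = ω_{h_i}. Then

p̄_i p_i = ω_{ιh_{i+1}},  p_i p_{i+1} = 0,  p̄_i p̄_{i−1} = 0.

Let P⁰ and P¹ be the sums of the P_{v(h_i)} over even and odd i respectively. For nonzero scalars x_i, y_i, form the matrix with x_i p_i in position (i, i+1) and y_i p̄_i in position (i+1, i). Entries in the same position are added. This matrix gives maps d₀: P¹ → P⁰ and d₁: P⁰ → P¹. Put

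X₀(λ) = coker d₀, where λ = ∏_{i even} x_i / ∏_{i odd} y_i,

X₁(μ) = coker d₁, where μ = ∏_{i odd} x_i / ∏_{i even} y_i.

The module X₀(λ) is a band module for the band p₀ p̄₁⁻¹ p₂ p̄₃⁻¹ ⋯. The family X₁ is the family X₀ of the word rotated by one step.

We use the classification of band modules [WW, BR] in the following form.

* For primitive γ, the X₀(λ) are pairwise nonisomorphic and lie at the mouths of homogeneous tubes.
* Every band module at the mouth of a tube arises in this way.
* All isomorphisms between these modules come from even rotations of words, which preserve λ, and parity-preserving reversals, which invert λ.

Counting letters gives

dim X₀(λ) + dim X₁(μ) = Σ_i ℓ_{h_i} = dim P⁰ = dim P¹.

So d₀d₁ = 0 implies ker d₀ = im d₁. The equation d₀d₁ = 0 says that

q_{h_i} x_i y_i + x_{i−1} y_{i−1} = 0 for all even i.

Given d₀, this can be solved for d₁. Put ε = (−1)^{n/2}, and let Q₀ and Q₁ be the products of the q_{h_i} over even and odd i. Multiplying the equations, and arguing in the same way for d₁d₀, we get

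ΩX₀(λ) ≅ X₁(εQ₀λ) and ΩX₁(μ) ≅ X₀(εQ₁μ).  (4.3)

### 4.3. The character is trivial

Let γ be a primitive word for B. By (4.1) and (4.3),

X₀(λ) ≅ τX₀(λ) ≅ Ω²X₀(λ) ≅ X₀(Q₀Q₁λ).

Hence q(γ) = Q₀Q₁ = 1. Every nontrivial cyclically reduced closed walk of even length underlies a power of a primitive word: choose each r_i minimal. So q is trivial on all closed walks of even length.

Suppose that q is nontrivial. Then char k ≠ 2, the graph Γ has an odd cycle, and q = −1 on every odd closed walk.

Traverse a simple odd cycle twice. This gives a primitive word with ε = Q₀ = −1. It is fixed by an odd rotation, so X₁(μ) ≅ X₀(μ). By (4.3),

ΩX₀(λ) ≅ X₀(λ) for all λ ∈ k^×.

The A-modules Φ⁻¹X₀(λ) are therefore infinitely many Ω-fixed modules at the mouths of homogeneous tubes. Their dimensions are bounded, because their tops are measured by the stable Hom spaces from X₀(λ) to the modules ΦS, with S simple. There are only finitely many strings and bands of bounded length. So some primitive word for A has infinitely many parameters λ with ΩX₀(λ) ≅ X₀(λ).

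For A all the q_h equal 1, so this condition reads X₁(ελ) ≅ X₀(λ). The word must then have a symmetry that exchanges parities. There are two cases.

* *An odd rotation.* By primitivity it is the rotation by n/2, so ε = −1. The condition becomes −λ = λ, which is impossible.
* *A reversal.* The condition becomes ελ⁻¹ = λ, which has at most two solutions.

This is a contradiction. We have proved the following.

**Proposition 4.1.** *B is the Brauer graph algebra of Γ. The half-edges of Γ are the members of Φ𝒰. Two of them form an edge when they have the same top. The permutation f is Ω, and the multiplicities are determined by the lengths of these modules.*

## 5. Bimodules, and the proof of Theorem B

**Theorem 5.1.** *Let A be self-injective, and let {S₁, …, S_n} be a simple-minded system in stmod A. There are a self-injective algebra B′ and a stable equivalence of Morita type stmod B′ → stmod A sending the simple modules to S₁, …, S_n.*

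*Proof.* We build mod B′ from twisted complexes in the sense of Bondal and Kapranov. Let 𝒦 be the homotopy category of acyclic complexes of finitely generated projective A-modules. Taking cycles in degree 0 gives a triangle equivalence Z⁰: 𝒦 → stmod A.

Choose C_i ∈ 𝒦 corresponding to S_i, and put E_{ij} = Hom^•(C_j, C_i). Choose a complement L_{ij} to dE⁰_{ij} in E¹_{ij}. Define a subcomplex N_{ij} ⊂ E_{ij} by

* N⁰_{ii} = k·id, and N⁰_{ij} = 0 for i ≠ j;
* N¹_{ij} = L_{ij};
* N^m_{ij} = E^m_{ij} for m ≥ 2, and N^m_{ij} = 0 for m < 0.

These subcomplexes are closed under composition. By the Hom conditions on the S_i, each E_{ij}/N_{ij} has cohomology only in negative degrees.

*An abelian category.* Define a category ℋ as follows. An object X consists of finite-dimensional vector spaces V₁, …, V_n and an element

δ ∈ ⊕_{i,j} Hom_k(V_j, V_i) ⊗ L_{ij}.

We require δ to be strictly triangular for some ordered basis of ⊕V_i made of bases of the V_i. We also require FX = (⊕V_i ⊗ C_i, d + δ) to be a complex. Morphisms are tuples of linear maps commuting with δ.

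After choosing bases of the L_{ij}, this is a full subcategory of the nilpotent representations of a quiver. It is closed under finite sums, subobjects and quotients. So ℋ is a Hom-finite abelian length category with n simple objects. The functor F sends these to the C_i, and it sends short exact sequences to degreewise split exact sequences.

*Comparison with 𝒦.* Let X and Y have underlying spaces V_i and W_i. Consider the subcomplex

N(X, Y) = ⊕ Hom_k(V_j, W_i) ⊗ N_{ij} ⊂ Hom^•(FX, FY).

Its H⁰ is Hom_ℋ(X, Y). Its H¹ is Ext¹_ℋ(X, Y): a cocycle is the off-diagonal block of δ in an extension, and a coboundary is a change of linear splitting.

By triangularity, the quotient complex has a finite filtration with factors E_{ij}/N_{ij}. Consequently:

(a) Hom_ℋ(X, Y) → Hom_𝒦(FX, FY) is surjective;

(b) the connecting-morphism map Ext¹_ℋ(X, Y) → Hom_𝒦(FX, FY[1]) is bijective.

By (b), the essential image of F is closed under extensions, so F is dense. By (b) and density,

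X is projective ⇔ FX ≅ 0 ⇔ X is injective.

Given X, choose Y and an isomorphism FX → FY[1]. By (b), it comes from an exact sequence 0 → Y → P → X → 0 with FP ≅ 0. So ℋ has enough projectives. Hence ℋ ≃ mod B′ for a basic self-injective algebra B′. It has no simple projective module, because each C_i is nonzero.

Suppose that g: X′ → X has Fg = 0 in 𝒦. By (b), the pullback of the last sequence along g splits, so g factors through P. Together with (a) and density, this shows that F induces an equivalence stmod B′ → 𝒦.

Finally, Z⁰F: mod B′ → mod A is exact, because Z⁰ is exact on acyclic complexes. So it is the tensor product with a bimodule. By a theorem of Rickard, a stable equivalence between self-injective algebras that is induced by an exact functor is of Morita type [Ri2, Theorem 3.2]; see also [DM]. ∎

**Proof of Theorem B.** Assume (1), and let Φ: stmod A → stmod B be a stable equivalence. By Proposition 4.1, B is a Brauer graph algebra.

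By Lemma 2.1(2), the preimages of the simple B-modules form a simple-minded system. Let Θ: stmod B′ → stmod A realize it, as in Theorem 5.1.

Apply Proposition 4.1 to both Φ and Θ⁻¹, using the same set 𝒰. The equivalence ΦΘ matches the simple modules of B′ and B, and it matches Θ⁻¹𝒰 with Φ𝒰. It commutes with Ω on objects and preserves tops. It preserves lengths by Lemma 2.1(3). So the two Brauer graphs are isomorphic, and B ≅ B′. This proves (2).

Assume (2). Then B is a Brauer graph algebra. Two Brauer graph algebras that are stably equivalent of Morita type are derived equivalent [LCLX, Theorem 1.1], which gives (3).

Finally, an algebra derived equivalent to a symmetric algebra is symmetric and stably equivalent to it [Ri1]. So (3) implies (1). ∎

Lemma 2.1(2) and Theorem 5.1 also give a general reduction for the Auslander–Reiten conjecture.

**Corollary 5.2.** *Let A be self-injective. Suppose that every self-injective algebra stably equivalent of Morita type to A has as many simple modules as A. Then so does every self-injective algebra stably equivalent to A.*

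## 6. Proof of Theorem C

We deform one relation of Π by a socle element. Such deformations are studied in [Bi]. In the stable category this changes only one mesh relation. We remove the change by moving it to infinity along a tube.

### 6.1. The two algebras

Let char k = 2. The algebra Π is the path algebra of the double of the Dynkin diagram modulo Σ_α αᾱ = 0, where ᾱ is the reverse of α. It is graded by path length.

For the types in Theorem C, the following facts are standard; see [BBK].

* Π is self-injective, with soc P_v ≅ S_v for every v.
* Its socle is its top-degree part Π_d, and d ≥ 4.
* Ω²S_v ≅ P_v/soc P_v, and hence Ω³S_v ≅ S_v.

Moreover Π is representation-infinite. Indeed, it maps onto the algebra of type D₄, whose corner algebra at the central vertex is k[x, y]/(x², y²).

The algebra Π is defined over 𝔽₂, and so is a Frobenius form t supported in degree d. The associated Nakayama automorphism is graded and fixes the vertices. It therefore multiplies each arrow by an element of 𝔽₂^× = {1}. So **Π is symmetric**.

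Fix an arrow a: 0 → 1 with reverse b. Let ω span soc P₀, with t(ω) = 1. Let φ(u) and ψ(u) be the coefficients of a and b in the degree-one part of u. Define Π′ to be the vector space Π with product

u ∗ v = uv + φ(u)ψ(v)ω.

Associativity follows from the identities

φ(uv) = ε₀(u)φ(v) + φ(u)ε₁(v), ψ(uv) = ε₁(u)ψ(v) + ψ(u)ε₀(v),

where ε_i is the coefficient of e_i. The pairing t(u ∗ v) is triangular with respect to the grading, so it is nondegenerate. Hence Π′ is self-injective.

In Π′ we have Σ_α α ∗ ᾱ = ω. In characteristic 2, the left side is a sum of commutators. Every symmetric linear form therefore vanishes on the nonzero ideal kω. So **Π′ is not symmetric**.

Stable equivalences of Morita type between connected nonsimple algebras preserve symmetry [Li]. So there is none between Π and Π′. It remains to construct a stable equivalence.

### 6.2. Comparing the stable categories

Put V = Π/kω = Π′/kω, and

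R = rad P₀,  U = P₀/kω,  W = rad P₀/kω.

The nonprojective indecomposable modules of either algebra are exactly the indecomposable V-modules other than the P_v with v ≠ 0. Choose one from each isomorphism class. Let ℳ be the category with these objects, and with V-linear maps modulo those factoring through sums of the P_v, v ≠ 0.

Let 𝒯 and 𝒯′ be the stable categories of Π and Π′ on these objects. We extend all notation to finite direct sums.

A map from a V-module to P₀ lands in R, and a map from P₀ to a V-module factors through U. Hence

𝒯 = ℳ/(θ), where θ is the composite R → W → U.

Choose z ∈ e₀Π_{d−1}e₁ with zv = ψ(v)ω for all v ∈ rad Π. It exists because t is nondegenerate. The map r ↦ r + φ(r)z is a V-linear isomorphism from R to the radical of e₀Π′, since for v ∈ rad Π we have

(r + φ(r)z) ∗ v = rv + 2φ(r)ψ(v)ω = rv.

It follows that

𝒯′ = ℳ/(θ′), where θ′ = θ + η and η(r) = φ(r)z.

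The map η factors as R → W → S₁ → W → U. The module W has no simple summand, because its socle lies in degree d − 1 and its top in degree 1. Also R and U are too large to be summands of W. So η lies in rad³, the cube of the radical of ℳ.

The projective cover of R involves only the P_v with v ≠ 0. Hence ΩR ≅ U over both algebras. Since R = ΩS₀ and νS₀ ≅ S₀ over both, each Serre functor sends R to U. Therefore

dim 𝒯(R, U) = dim 𝒯′(R, U) = 1,

and by Serre duality these spaces are annihilated on both sides by radical maps. So every radical multiple of θ or θ′ lies in (θ) ∩ (θ′).

Put 𝒞 = ℳ/((θ) ∩ (θ′)). We have shown that

𝒯 = 𝒞/kθ and 𝒯′ = 𝒞/kθ′.

In particular, corresponding Hom spaces of 𝒯 and 𝒯′ have equal dimensions. If θ = 0 in 𝒞, then θ′ = 0 too, and we are done. So assume θ ≠ 0.

It now suffices to construct a **full functor G: 𝒞 → 𝒯 that is the identity on objects and kills θ′.**

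### 6.3. An ideal supported along a ray

Work in 𝒯. The module U is τ-periodic, and Π is connected and representation-infinite. So the stable Auslander–Reiten component of U is a tube [HPR]. Let

⋯ → X₂ → X₁ → X₀ = U

be the path in this tube on which X_{j+1} has quasi-length one more than X_j.

The autoequivalence 𝕊τ fixes U, because τU = R. It preserves quasi-length, so it fixes every X_j. Thus Serre duality gives

𝒯(Y, X_j) ≅ D𝒯(τX_j, Y).

Using this, define two morphisms for each j ≥ 0.

* Let ζ_j: τX_j → X_j correspond to a nonzero functional on End(τX_j) that vanishes on the radical.
* Let z_j: τX_j → X_{j+1} correspond to a functional χ_j on 𝒯(τX_{j+1}, τX_j) with kernel rad².

Let 𝒵 be the span of the ζ_j, and let 𝒩 be the span of the ζ_j and the z_j.

**Lemma 6.1.**

1. *The radical annihilates 𝒵 on both sides, and rad·𝒩 + 𝒩·rad ⊂ 𝒵. In particular, 𝒵 and 𝒩 are ideals.*
2. *If g: X_{j+1} → X_j is irreducible, then gz_j is a nonzero multiple of ζ_j.*
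3. *𝒩 ⊂ rad³. Consequently 𝒩² = 0.*

*Proof.* The assertion about 𝒵 follows from the definition of ζ_j.

Let v: Y → τX_j be radical. Then z_j v corresponds to the functional w ↦ χ_j(vw), which vanishes unless w is invertible. So z_j v is zero or a multiple of ζ_{j+1}.

Write a radical map out of X_{j+1} as 𝕊u, with u: τX_{j+1} → Y. Then (𝕊u)z_j corresponds to w ↦ χ_j(wu). This is zero unless Y = τX_j and u is irreducible. In that case it is a nonzero multiple of ζ_j. This proves (1) and (2).

For (3), we use that composites along sectional paths are nonzero. Here is the usual argument. Put Y_i = τX_{j+i}, and let g_i: Y_i → Y_{i−1} be irreducible. Complete g₁ to a sink map (g₁, g′). We show by induction on m that g₁⋯g_m does not factor through g′.

For m = 1 this is minimality of the sink map. For m > 1, such a factorization and the almost split triangle would make g₂⋯g_m factor through an irreducible map τY₀ → Y₁. That map completes g₂ to a sink map, contrary to the induction hypothesis.

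Now let c: τX_{j+4} → τX_{j+1} be a composite of three irreducible maps. If w: τX_{j+1} → τX_j satisfies wc = 0, then w is not irreducible, so χ_j(w) = 0. By Serre duality, z_j factors through 𝕊c. Hence z_j ∈ rad³, and ζ_j ∈ rad³ by (2). Finally rad²·𝒩 = 0 by (1), so 𝒩² = 0. ∎

Regard 𝒩 as a 𝒞-bimodule through the quotient 𝒞 → 𝒯.

**Lemma 6.2.** *For every c ∈ k there is a derivation δ: 𝒞 → 𝒩 with δ(θ) = cζ₀.*

*Proof.* Write the almost split sequences, with projective summands removed, as

τX_j —f_j→ E_j —g_j→ X_j.

For j = 0 take R → W → U, so that g₀f₀ = θ.

Choose functionals λ_j on 𝒞(τX_j, X_{j+1}) that vanish on rad². Each ranges over a one-dimensional space. Define δ₁(u) = λ_j(u)z_j on these Hom spaces, and δ₁ = 0 on all others. For composable radical maps u and v, put

β(u, v) = uδ₁(v) + δ₁(u)v ∈ 𝒵.

By Lemma 6.1(1), this depends only on the classes of u and v modulo rad². It follows that β(uw, v) = β(u, wv) for every w.

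By Lemma 6.1(2), varying λ_j makes g_jδ₁(f_j) an arbitrary multiple of ζ_j. The term δ₁(g_j)f_j depends only on λ_{j−1}, and it is zero for j = 0. We can therefore choose λ₀, λ₁, … successively so that

β(g₀, f₀) = cζ₀ and β(g_j, f_j) = 0 for all j ≥ 1.  (6.1)

This step uses that the tube is infinite.

We claim that for w ∈ 𝒞(τX_j, E_j),

g_j w = 0 implies β(g_j, w) = 0.  (6.2)

Such a map w is radical, and this Hom space is the same in 𝒞 and 𝒯. The almost split triangle gives w = f_j e with e ∈ End(τX_j). For j ≥ 1, the claim follows from (6.1). For j = 0 we have θe = 0 with θ ≠ 0, so e is radical and w ∈ rad². This proves (6.2).

By (6.2), there are linear maps δ₂: 𝒞(τX_j, X_j) → kζ_j with δ₂(g_j w) = β(g_j, w). Put δ₂ = 0 on all other Hom spaces.

Then δ₂(uv) = β(u, v) for all radical u and v. Indeed, both sides vanish unless uv goes from some τX_j to X_j. In that case u = g_j u′ for some u′. This holds in 𝒞 as well as in 𝒯, because θ factors through g₀. Hence

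δ₂(uv) = β(g_j, u′v) = β(u, v).

Put δ = δ₁ + δ₂. It vanishes on identities. For radical u and v we have δ₁(uv) = 0 and uδ₂(v) = δ₂(u)v = 0. Therefore

δ(uv) = β(u, v) = uδ(v) + δ(u)v.

Every morphism between our objects is radical, or a scalar plus a radical map. So δ is a derivation, and δ(θ) = β(g₀, f₀) = cζ₀. ∎

### 6.4. The equivalence

Write ū for the image in 𝒯 of a morphism u of 𝒞. Since 𝒯(R, U) = kζ₀, we can choose δ as in Lemma 6.2 so that δ(θ) is the negative of the image of θ′ in 𝒯. Define

G(u) = ū + δ(u).

This is a functor, because δ is a derivation and 𝒩² = 0.

By Lemma 6.1(1), δ vanishes on rad³. Since θ′ − θ = η ∈ rad³, we have δ(θ′) = δ(θ). Hence G(θ′) = 0.

By Lemma 6.1(3), every element of 𝒩 has the form ū with u ∈ rad³, and then G(u) = ū. So the image of G contains 𝒩. Since G agrees with the quotient functor modulo 𝒩, it is full.

Thus G induces a full functor 𝒯′ → 𝒯 that is the identity on objects. Corresponding Hom spaces have the same finite dimension, so this functor is an isomorphism. Its additive extension is a stable equivalence stmod Π′ → stmod Π that fixes the simple modules. This proves Theorem C. ∎
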